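# A Short Proof of the Coding Theorem for Strategic Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder commits to a way of describing an i.i.d. source over a noisy channel, and a decoder with state information responds in its own interest. Le Treust and Tomala found a single-letter formula for the utility that the encoder can guarantee. Their proof perturbs the target distribution to remove ties, then estimates the posterior beliefs produced by a Wyner–Ziv code. We prove the same theorem without either step, keeping the worst-case tie-breaking and the cardinality bound. One use of Jensen's inequality shows that a random code is close to an ideal experiment in which every decoding strategy acts exactly like a single-letter rule. Compactness then identifies the limits of the best replies. The proof uses no typical sequences, no binning and no earlier coding theorem.

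## I. Introduction

Is it necessary to compute a decoder's beliefs in order to predict how it will act? The question arises when the decoder has an objective of its own. A small error probability is then not enough, because the decoder may learn more than the encoder intended and use it against the encoder. Le Treust and Tomala [1, Theorem III.3] determined the utility that the encoder can nevertheless secure. This article gives a short, self-contained proof of their theorem.

In Economics, communication between parties with different interests goes back to Crawford and Sobel [2]. Kamenica and Gentzkow [3] let the sender commit to its signal, and solved the resulting game with the splitting method of Aumann and Maschler [4]. Le Treust and Tomala [5] linked many copies of this game through a noisy channel. In Information Theory, Akyol, Langbort and Başar [6] treated the Gaussian case with quadratic costs. The theorem of [1] extends [5] to a decoder with state information. For equal utilities, it reduces to results of Wyner–Ziv [7] and Merhav–Shamai [8].

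The achievability proof in [1, App. B] has five steps:

1. A density lemma restricts attention to target distributions with a unique worst best-reply action.
2. A binned source code and a channel code are analysed with the covering and packing lemmas.
3. Entropy estimates, conditional on the absence of error, bound the divergence between actual and target beliefs.
4. Two uses of Markov's inequality show that these beliefs are close at most stages.
5. A further estimate converts closeness of beliefs into closeness of utilities.

For steps 1 and 5, the reader is referred to similar proofs in [5]. The later version [9] keeps this plan, and the two-decoder extension [10] also rests on a density argument and the control of beliefs. We know of no earlier proof that avoids them.

Our coding tools come from another line of work. The likelihood encoder, and its analysis through an ideal distribution, are due to Cuff [11] and Song, Cuff and Poor [12]. Schieler and Cuff [13] used them to bound the performance of an optimizing eavesdropper, which is the closest precedent for our argument. Yassaee, Aref and Gohari [14] treated a stochastic encoder and decoder together by Jensen's inequality, and Yassaee [15] applied that technique to the fidelity between distributions. Joint source-channel decoding without binning is an idea of Tuncel [16]. Proposition B.1 below combines these known ideas and is proved in full.

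This article simplifies the proof in three ways.

- **No beliefs are estimated.** We regard ordinary decoding only as a deviation available to the strategic decoder. This yields linear inequalities between expected utilities, which pass directly to the ideal experiment. Steps 3, 4 and 5 disappear.
- **Ties need no treatment.** Every limit of block best replies is a single-letter best reply, and the formula already takes the worst of these. Of step 1, only the easy reduction to a strict information constraint remains.
- **One coding estimate suffices.** It replaces step 2, and its only parameter is the rate.

The converse and the cardinality bound follow the ideas of [1], [5]. We include complete proofs, so that no statement of those papers is assumed.

Sec. II describes the game and Sec. III states the theorem. App. A proves the cardinality bound, App. B the achievability and App. C the converse.

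## II. Strategic Coding Problem

### A. Strategies and Utilities

All alphabets are finite and logarithms are in base 2. The pairs $(U_i,Z_i)$ of source symbol and state are i.i.d. with law $\mathcal P(u,z)$, and $\mathcal P_U$ is the law of $U_i$. The channel $\mathcal T(y|x)$ is memoryless, with capacity $C=\max_{\mathcal P(x)}I(X;Y)$.

Bold letters denote sequences of length $n$. A single-letter distribution evaluated at bold letters is a product, for example $\mathcal T(\mathbf y|\mathbf x)=\prod_i\mathcal T(y_i|x_i)$. Conditional distributions given null events are chosen arbitrarily.

**Definition II.1 (Strategies and Utilities).** An encoding strategy is a map $\sigma:\mathcal U^n\to\Delta(\mathcal X^n)$, and a decoding strategy is a map $\tau:\mathcal Y^n\times\mathcal Z^n\to\Delta(\mathcal V^n)$. Together they generate the law
$$\mathcal P(\mathbf u,\mathbf z)\,\sigma(\mathbf x|\mathbf u)\,\mathcal T(\mathbf y|\mathbf x)\,\tau(\mathbf v|\mathbf y,\mathbf z).$$
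Given functions $\phi_{\mathsf e},\phi_{\mathsf d}:\mathcal U\times\mathcal Z\times\mathcal V\to\mathbb R$, the long-run utilities of the encoder and the decoder are
$$\Phi^n_j(\sigma,\tau)=\mathbb E\Big[\frac1n\sum_{i=1}^n\phi_j(U_i,Z_i,V_i)\Big],\qquad j\in\{\mathsf e,\mathsf d\}.$$

### B. Persuasion Game

The encoder announces $\sigma$. The decoder then selects any element of $\mathsf{BR}_{\mathsf d}(\sigma)=\operatorname{argmax}_\tau\Phi^n_{\mathsf d}(\sigma,\tau)$, a nonempty compact set.

**Definition II.2 (Guaranteed Utility).** For $n\ge1$, let
$$\Gamma_n=\sup_\sigma\ \min_{\tau\in\mathsf{BR}_{\mathsf d}(\sigma)}\Phi^n_{\mathsf e}(\sigma,\tau).$$

## III. Characterization

### A. Single-Letter Program with Information Constraint

**Definition III.1 (Targets and Rules).** A *target* is a law $Q(u,z,w)=\mathcal P(u,z)Q(w|u)$, where $W$ takes values in some finite set $\mathcal W$. It is *feasible* if $I(U;W|Z)\le C$. A *rule* is a conditional distribution $\kappa(v|z,w)$, and its utilities are
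$$\Phi_j(Q,\kappa)=\sum_{u,z,w,v}Q(u,z,w)\,\kappa(v|z,w)\,\phi_j(u,z,v),\qquad j\in\{\mathsf e,\mathsf d\}.$$
Let $\mathbb Q_2(Q)=\operatorname{argmax}_\kappa\Phi_{\mathsf d}(Q,\kappa)$ be the set of single-letter best replies. Let $\mathbb Q_0$ be the set of feasible targets with $|\mathcal W|=\min(|\mathcal U|+1,|\mathcal V|^{|\mathcal Z|})$. Put
$$F(Q)=\min_{\kappa\in\mathbb Q_2(Q)}\Phi_{\mathsf e}(Q,\kappa),\qquad \Phi^\star_{\mathsf e}=\sup_{Q\in\mathbb Q_0}F(Q).\tag{1}$$

### B. Main Result

**Theorem III.2 (Le Treust–Tomala [1]).** *For every source, channel and pair of utility functions,*
$$\forall\varepsilon>0,\ \exists\bar n,\ \forall n\ge\bar n,\qquad\Gamma_n\ge\Phi^\star_{\mathsf e}-\varepsilon,\tag{2}$$
$$\forall n\ge1,\qquad\Gamma_n\le\Phi^\star_{\mathsf e}.\tag{3}$$

We prove (2) in App. B and (3) in App. C.

### C. Splitting Formulation

We recall the usual description of a target as a splitting of the prior [1], [3], [4]. For $p\in\Delta(\mathcal U)$, let $h(p)$ be the entropy $H(U|Z)$ under the law $p(u)\mathcal P(z|u)$, and let
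$$\mathcal A(z,p)=\operatorname*{argmax}_{v}\sum_up(u)\mathcal P(z|u)\phi_{\mathsf d}(u,z,v),$$
$$\Psi(p)=\sum_z\ \min_{v\in\mathcal A(z,p)}\sum_up(u)\mathcal P(z|u)\phi_{\mathsf e}(u,z,v).$$

The targets are exactly the laws $Q(u,z,w)=\lambda_wp_w(u)\mathcal P(z|u)$ with $\lambda_w\ge0$, $p_w\in\Delta(\mathcal U)$ and $\sum_w\lambda_wp_w=\mathcal P_U$. A rule is chosen separately at each pair $(z,w)$. It is therefore a best reply if and only if $\kappa(\cdot|z,w)$ is supported on $\mathcal A(z,p_w)$ whenever $\lambda_w>0$. Hence a deterministic rule attains the minimum in (1), and
$$F(Q)=\sum_w\lambda_w\Psi(p_w),\qquad I(U;W|Z)=h(\mathcal P_U)-\sum_w\lambda_wh(p_w).\tag{4}$$

**Lemma 1 (Cardinality).** *Every feasible target $Q$, on any finite alphabet $\mathcal W$, satisfies $F(Q)\le\Phi^\star_{\mathsf e}$.*

This lemma is proved in App. A and is needed only for the converse.

## Appendix A. Proof of Lemma 1

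Among the feasible targets $Q'$ with $F(Q')\ge F(Q)$, choose one with the smallest alphabet $\mathcal W$. Its weights $\lambda_w$ are all positive.

*First, $|\mathcal W|\le|\mathcal V|^{|\mathcal Z|}$.* Otherwise, take a deterministic best reply $f(z,w)$ to $Q'$. Two distinct symbols satisfy $f(\cdot,w_1)=f(\cdot,w_2)$, and we merge them. This does not increase $I(U;W|Z)$. The rules for the merged target are the old rules that treat $w_1$ and $w_2$ alike, and they keep their utilities. Since $f$ is one of them, the decoder's maximum is unchanged. Thus every new best reply is an old best reply, and $F$ does not decrease. This contradicts minimality.

*Second, $|\mathcal W|\le|\mathcal U|+1$.* Otherwise, the vectors $(p_w,h(p_w))\in\mathbb R^{|\mathcal U|+1}$ satisfy a nontrivial relation $\sum_wc_w\,(p_w,h(p_w))=0$. Choose its sign so that $\sum_wc_w\Psi(p_w)\ge0$. Adding the first $|\mathcal U|$ coordinates gives $\sum_wc_w=0$, so some $c_w$ is negative. Replace each $\lambda_w$ by $\lambda_w+tc_w$, and increase $t$ from zero until a weight vanishes. By (4), the result is a feasible target, and $F$ has not decreased. This again contradicts minimality.

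After adding unused symbols if necessary, $Q'\in\mathbb Q_0$. Hence $F(Q)\le F(Q')\le\Phi^\star_{\mathsf e}$. ∎

## Appendix B. Achievability Proof of Theorem III.2

It suffices to show that every feasible target $Q$ satisfies
$$\liminf_{n\to\infty}\Gamma_n\ge F(Q).\tag{5}$$

### A. Zero Capacity

If $C=0$, feasibility gives $Q(u,z,w)=\mathcal P(u,z)Q(w|z)$. Then $\mathcal A(z,p_w)=\mathcal A(z,\mathcal P_U)$ whenever $Q(z,w)>0$, so $F(Q)=\Psi(\mathcal P_U)$.

Let the encoder send a fixed input sequence. The law of $U_i$ given $(\mathbf Y,\mathbf Z)$ is then $\mathcal P(\cdot|Z_i)$. Since utilities add over stages, every best reply has $V_i\in\mathcal A(Z_i,\mathcal P_U)$ almost surely. Therefore $\Gamma_n\ge\Psi(\mathcal P_U)$, which proves (5).

### B. Positive Capacity

Let $C>0$. For $0<\theta<1$, form a target $Q_\theta$ by multiplying the weights of $Q$ by $1-\theta$ and adding one symbol with weight $\theta$ and belief $\mathcal P_U$. By (4), it has $I(U;W|Z)\le(1-\theta)C<C$, and $F(Q_\theta)\to F(Q)$ as $\theta\to0$. It is thus enough to prove (5) for targets, on arbitrary finite alphabets, with $I(U;W|Z)<C$.

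Fix such a target. Let $Q(x)$ be a capacity-achieving input law and $Q(y)$ the corresponding output law. Because $W$ and $Z$ are independent given $U$, we have $I(U;W|Z)=I(U;W)-I(Z;W)$. So there is a rate $R$ with
$$I(U;W)<R<I(Z;W)+C.\tag{6}$$

Let $N=\lceil2^{nR}\rceil$. The random codebook $B$ consists of $N$ independent pairs $(\mathbf W(m),\mathbf X(m))$, each with law $Q(\mathbf w)Q(\mathbf x)$. We define two laws for $(B,\mathbf U,\mathbf Z,\mathbf Y,M)$, where $M\in\{1,\dots,N\}$.

- *Real experiment $\mathbb P$.* The source $(\mathbf U,\mathbf Z)$ is drawn independently of $B$. The encoder draws an index $k$ with probability proportional to $Q(\mathbf U|\mathbf W(k))$ and sends $\mathbf X(k)$. Call this strategy $\sigma_B$. After the channel outputs $\mathbf Y$, a guess $M=m$ is drawn with probability proportional to $Q(\mathbf Z|\mathbf W(m))\,\mathcal T(\mathbf Y|\mathbf X(m))$. Either draw is uniform if all its weights vanish.
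- *Ideal experiment $\widetilde{\mathbb P}$.* The index $M$ is uniform and independent of $B$. Given $(B,M)$, the triple $(\mathbf U,\mathbf Z,\mathbf Y)$ has law
$$Q(\mathbf u,\mathbf z|\mathbf W(M))\;\mathcal T(\mathbf y|\mathbf X(M)).\tag{7}$$

In both experiments, write $W_i=W_i(M)$. Under $\widetilde{\mathbb P}$, the tuples $(U_i,Z_i,W_i,X_i(M),Y_i)$ are i.i.d. with law $Q(u,z,w)Q(x)\mathcal T(y|x)$.

**Proposition B.1 (The Experiments Are Close).** *The distance $\delta_n=\|\mathbb P-\widetilde{\mathbb P}\|_1$ tends to zero.*

The proof is in App. B-C. We first deduce (5).

For each codebook $b$, let $\tau_b\in\mathsf{BR}_{\mathsf d}(\sigma_b)$ be a best reply that is worst for the encoder. In both experiments, draw $\mathbf V$ from $\tau_B(\cdot|\mathbf Y,\mathbf Z)$, and draw an independent uniform stage $J\in\{1,\dots,n\}$. The same conditional law is appended to both experiments, so their distance remains $\delta_n$.

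*In the ideal experiment, the decoder acts by a single-letter rule.* By (7), the law of $U_i$ given $(B,M,\mathbf Z,\mathbf Y)$ is $Q(\cdot|Z_i,W_i)$. Conditioning also on $\mathbf V$ changes nothing, since $\mathbf V$ is drawn from $(B,\mathbf Y,\mathbf Z)$ alone. Therefore
$$\widetilde{\mathbb P}(U_J=u,\,Z_J=z,\,W_J=w,\,V_J=v)=Q(u,z,w)\,\kappa_n(v|z,w),\tag{8}$$
where $\kappa_n$ is the law of $V_J$ given $(Z_J,W_J)$ under $\widetilde{\mathbb P}$.

*In the real experiment, the decoder does at least as well as any single-letter rule.* For every rule $\kappa$, with expectations under $\mathbb P$,
$$\mathbb E\big[\phi_{\mathsf d}(U_J,Z_J,V_J)\big]\ \ge\ \mathbb E\Big[\sum_v\kappa(v|Z_J,W_J)\,\phi_{\mathsf d}(U_J,Z_J,v)\Big],\tag{9}$$
$$\Gamma_n\ \ge\ \mathbb E\big[\phi_{\mathsf e}(U_J,Z_J,V_J)\big].\tag{10}$$
For (9), fix $B=b$. The decoder could draw the guess $M$ itself from $(\mathbf Y,\mathbf Z)$ and then apply $\kappa$ to $(Z_i,W_i)$ at each stage. This is a decoding strategy, so it cannot beat $\tau_b$. Now average over $b$.

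For (10), average over $b$ the inequality $\Gamma_n\ge\Phi^n_{\mathsf e}(\sigma_b,\tau_b)$, which holds by the choice of $\tau_b$.

*Passage to the limit.* Let $\bar\phi$ bound $|\phi_{\mathsf e}|$ and $|\phi_{\mathsf d}|$. Replacing $\mathbb P$ by $\widetilde{\mathbb P}$ moves each expectation in (9) and (10) by at most $\bar\phi\,\delta_n$. With (8), this gives
$$\Phi_{\mathsf d}(Q,\kappa_n)\ge\max_\kappa\Phi_{\mathsf d}(Q,\kappa)-2\bar\phi\,\delta_n,\qquad\Gamma_n\ge\Phi_{\mathsf e}(Q,\kappa_n)-\bar\phi\,\delta_n.$$
The set of rules is compact and does not depend on $n$. Choose a subsequence along which $\Gamma_n$ tends to its lower limit and $\kappa_n$ tends to a rule $\kappa_\infty$. The first inequality shows that $\kappa_\infty\in\mathbb Q_2(Q)$. The second then gives
$$\liminf_{n\to\infty}\Gamma_n\ \ge\ \Phi_{\mathsf e}(Q,\kappa_\infty)\ \ge\ F(Q).$$
This proves (5), and hence (2). ∎

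### C. Proof of Proposition B.1

Take an outcome $\omega=(b,\mathbf u,\mathbf z,\mathbf y,m)$ with $\widetilde{\mathbb P}(\omega)>0$. For $1\le k\le N$, set
$$\alpha_k=\frac{Q(\mathbf u|\mathbf w(k))}{Q(\mathbf u)},\qquad\beta_k=\frac{Q(\mathbf z|\mathbf w(k))\,\mathcal T(\mathbf y|\mathbf x(k))}{Q(\mathbf z)\,Q(\mathbf y)}.$$
The denominators are positive, and so are $\alpha_m$ and $\beta_m$. We have
$$\widetilde{\mathbb P}(\omega)=\mathbb P(B=b)\,\mathcal P(\mathbf u,\mathbf z)\,\mathcal T(\mathbf y|\mathbf x(m))\cdot\frac{\alpha_m}{N},\tag{11}$$
$$\mathbb P(\omega)\ge\mathbb P(B=b)\,\mathcal P(\mathbf u,\mathbf z)\,\mathcal T(\mathbf y|\mathbf x(m))\cdot\frac{\alpha_m}{\sum_k\alpha_k}\cdot\frac{\beta_m}{\sum_k\beta_k}.\tag{12}$$
Equality (11) uses (7) and $Q(u,z|w)=Q(u|w)\mathcal P(z|u)$. Inequality (12) keeps only the term in which the encoder's index equals $m$. Dividing,
$$\frac{\mathbb P(\omega)}{\widetilde{\mathbb P}(\omega)}\ge\frac1{S\,S'},\qquad\text{where}\quad S=\frac1N\sum_k\alpha_k,\quad S'=\frac1{\beta_m}\sum_k\beta_k.\tag{13}$$

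Now work under $\widetilde{\mathbb P}$ and condition on $G=(M,\mathbf W(M),\mathbf X(M),\mathbf U,\mathbf Z,\mathbf Y)$. The codewords with $k\ne M$ keep their original law $Q(\mathbf w)Q(\mathbf x)$, so each of their ratios $\alpha_k$ and $\beta_k$ has conditional mean one. Thus
$$\widetilde{\mathbb E}[S\,|\,G]\le1+\frac{\alpha_M}N,\qquad\widetilde{\mathbb E}[S'\,|\,G]\le1+\frac N{\beta_M}.$$
The function $(s,s')\mapsto(ss')^{-1/2}=\exp(-\frac12\ln s-\frac12\ln s')$ is jointly convex on $(0,\infty)^2$ and decreases in each variable. By (13) and Jensen's inequality given $G$,
$$\rho_n:=\sum_\omega\sqrt{\mathbb P(\omega)\widetilde{\mathbb P}(\omega)}\ \ge\ \widetilde{\mathbb E}\big[(SS')^{-1/2}\big]\ \ge\ \widetilde{\mathbb E}\Big[\Big(1+\frac{\alpha_M}N\Big)^{-1/2}\Big(1+\frac N{\beta_M}\Big)^{-1/2}\Big].\tag{14}$$

Under $\widetilde{\mathbb P}$, both $\log\alpha_M$ and $\log\beta_M$ are sums of $n$ i.i.d. bounded terms, with respective means $I(U;W)$ and $I(Z;W)+C$. By (6) and the weak law of large numbers, $\alpha_M/N$ and $N/\beta_M$ tend to zero in probability. The last integrand in (14) lies in $[0,1]$ and tends to one in probability, so its expectation tends to one. Finally, the Cauchy–Schwarz inequality gives $\rho_n\le1$ and
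$$\delta_n^2\le\sum_\omega\Big(\sqrt{\mathbb P(\omega)}-\sqrt{\widetilde{\mathbb P}(\omega)}\Big)^2\cdot\sum_\omega\Big(\sqrt{\mathbb P(\omega)}+\sqrt{\widetilde{\mathbb P}(\omega)}\Big)^2=4(1-\rho_n^2).$$
Hence $\delta_n\to0$. ∎

## Appendix C. Converse Proof of Theorem III.2

Fix $n\ge1$ and an encoding strategy $\sigma$. Let $J$ be an independent uniform stage, and let $\mathbf Z_{-i}$ denote $\mathbf Z$ without its $i$-th coordinate. As in [1], put $W=(J,\mathbf Y,\mathbf Z_{-J})$, and let $Q_\sigma$ be the law of $(U_J,Z_J,W)$.

The pair $(U_J,Z_J)$ has law $\mathcal P$. Since the encoder sees only $\mathbf U$, the law of $Z_i$ given $(\mathbf U,\mathbf Y,\mathbf Z_{-i})$ is $\mathcal P(\cdot|U_i)$. Hence $Q_\sigma$ is a target. It is feasible because
$$n\,I(U_J;W|Z_J)=\sum_i\big[H(U_i|Z_i)-H(U_i|\mathbf Y,\mathbf Z)\big]\tag{15}$$
$$\le I(\mathbf U;\mathbf Y|\mathbf Z)\tag{16}$$
$$\le I(\mathbf U,\mathbf Z;\mathbf Y)\le I(\mathbf X;\mathbf Y)\tag{17}$$
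$$\le\sum_i\big[H(Y_i)-H(Y_i|X_i)\big]\le nC.\tag{18}$$

- Line (15) holds because $(W,Z_J)$ and $(J,\mathbf Y,\mathbf Z)$ determine each other.
- Line (16) uses the i.i.d. source and the subadditivity of entropy.
- Line (17) uses the chain rule and the data-processing inequality.
- Line (18) holds because the channel is memoryless.

Each decoding strategy $\tau$ defines a rule $\kappa$ for $Q_\sigma$: at state $z_i$ and symbol $w=(i,\mathbf y,\mathbf z_{-i})$, play the $i$-th marginal of $\tau(\cdot|\mathbf y,\mathbf z)$. Every rule arises in this way, since the $n$ actions can be drawn independently with any prescribed marginals. Moreover, $\Phi^n_j(\sigma,\tau)=\Phi_j(Q_\sigma,\kappa)$ for $j\in\{\mathsf e,\mathsf d\}$. The map $\tau\mapsto\kappa$ therefore sends $\mathsf{BR}_{\mathsf d}(\sigma)$ onto $\mathbb Q_2(Q_\sigma)$. By Lemma 1,
$$\min_{\tau\in\mathsf{BR}_{\mathsf d}(\sigma)}\Phi^n_{\mathsf e}(\sigma,\tau)=F(Q_\sigma)\le\Phi^\star_{\mathsf e}.$$
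Taking the supremum over $\sigma$ proves (3). ∎
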